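\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}

\title{Complete small volume expansions\\ in a variable background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the change in the boundary voltage caused by an inclusion of size
$\eps$, with measurable conductivity, in a non-constant background of dimension
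$d\ge2$. We expand it to every order, uniformly in the shape and the contrast
of the inclusion. The expansion is in powers of $\eps$ if $d$ is odd, and of
$\eps$ and $\eps^d\log\eps$ if $d$ is even. If the background has a Taylor
expansion of non-integer order $s$ at the center of the inclusion, the
remainder is $\cO(\eps^{d+s})$, and this is optimal. For a smooth background,
the series converges to the voltage, with geometric bounds uniform in the
inclusion, if and only if the background is analytic near the center. We
compute the first logarithmic term, which has order $\eps^{2d}\log\eps$ and
is missing from the expansion of Bal and Pinaud. We also characterize the
analytic backgrounds that produce no logarithm. In the plane they are those
with constant determinant.
\end{abstract}

\paragraph{keywords:} Small inclusions, conductivity equation, polarization
tensors, logarithmic terms, Hadamard's fundamental solution.

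\paragraph{AMS:} 35J15, 35B25, 35C20, 35R30.

\section{Introduction}

Small volume expansions describe how an inclusion of size $\eps$ changes the
boundary values of a solution of $\nabla\cdot D_0\nabla u=0$. Their successive
terms list the features of the inclusion that can be read from measurements of
a given precision, which makes them a basic tool of impedance imaging
\cite{AK04}. The leading term has order $\eps^d$ in dimension $d$. It is known
for smooth backgrounds $D_0$ and very general inclusions \cite{FV,CMV,CV}, and
Nguyen and Vogelius \cite{NV} proved that it is valid uniformly in the
conductivity of the inclusion.

Higher order terms have mostly been studied for constant $D_0$. Ammari and Kang
\cite{AK03,AK04} obtained them for homogeneous inclusions by layer potentials.
Inhomogeneous inclusions are treated in \cite{ADKL}, and anisotropic elasticity
in \cite{BC}. The functional analytic approach of Lanza de Cristoforis and his
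collaborators \cite{DLM} shows that many such expansions converge. For smooth
variable coefficients in domains with small holes, matched and compound
expansions \cite{Il,MNP} produce asymptotic series in $\eps$ and $\log\eps$.
The work closest to ours is that of Bal and Pinaud \cite{BP}. They consider a
smooth scalar background and a bounded measurable inclusion. Their main result
(Theorems 2.2 and 2.6 there) is an expansion in powers of $\eps$ with a
remainder $\cO(\eps^{2d})$ that depends on the contrast.

Here we obtain the whole expansion. The coefficients may be anisotropic, and
the estimates are uniform in the shape and contrast of the inclusion. The
background is only measurable, with a Taylor expansion of order $s$ at one
point, and the remainder has the optimal order $\eps^{d+s}$. Logarithms occur
only in even dimension, and only through powers of $\eps^d\log\eps$. The series
converges for analytic backgrounds, and we prove a converse.

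We then determine when logarithms are present. The first one has order
$\eps^{2d}\log\eps$ and an explicit coefficient. It is in general not zero, so
that the main theorem of \cite{BP} has to be corrected when $D_0$ is not
constant. For analytic $D_0$, all logarithms disappear exactly when the
logarithmic coefficient $V(x,y)$ of Hadamard's fundamental solution satisfies
$\nabla_x\nabla_yV=0$. This is a weak form of Huygens' principle. We solve it
for $d=2$, and for scalar $D_0$ when $d=4$. In the other cases we give the
criterion but no list of its solutions. We do not consider the perturbations of
a potential that are also studied in \cite{BP}.

As in \cite{BP,BC}, we start from a volume integral equation. As in
\cite{DLM}, we treat $\eps$ and a logarithmic quantity as independent
variables. Section \ref{sec:diff} expands the Green operator in proposition
\ref{prop:green} and states the main results, theorems \ref{th:main} and
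\ref{th:conv}. Section \ref{sec:log} is devoted to the logarithmic terms. The
theorems are proved in section \ref{sec:proofs}.

\section{Perturbations of the diffusion problem}\label{sec:diff}

\subsection{Expansion to arbitrary order}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain
containing $0$. Let $B_r$ be the ball of center $0$ and radius $r$, and
$B=B_1$. A \emph{conductivity} is a bounded, uniformly positive, measurable
field of real symmetric matrices. Given conductivities $D_0$ on $\Omega$ and
$a_\eps$ on $B$, we set $D^\eps(x)=a_\eps(x/\eps)$ in $B_\eps$ and
$D^\eps=D_0$ elsewhere. The inclusion may occupy any part of $B_\eps$. We
consider
\begin{equation}\label{eq:pb}
\nabla\cdot D^\eps\nabla u^\eps=0\ \text{ in }\Omega,\qquad
D^\eps\nabla u^\eps\cdot n=g\ \text{ on }\partial\Omega,\qquad
\int_{\partial\Omega}u^\eps\,d\sigma=0,
\end{equation}
for $g\in\cG=\{g\in H^{-1/2}(\partial\Omega):\langle g,1\rangle=0\}$. Let
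$U=U_g$ be the solution with $D_0$ in place of $D^\eps$. The traces of $u^\eps$
and $U$ define operators $\Lambda^\eps,\Lambda:\cG\to H^{1/2}(\partial\Omega)$.
The Green function $N(\cdot,y)$ solves $-\nabla\cdot D_0\nabla N=\delta_y$,
with flux $-1/|\partial\Omega|$ and zero mean on $\partial\Omega$. It is
symmetric.

We fix a non-integer $s>0$ and make two assumptions.

\medskip\noindent\textbf{(H-1)} There is a symmetric matrix polynomial $p$ of
degree less than $s$ such that $|D_0(x)-p(x)|\le C|x|^s$ a.e. We write
$D_0(0)=p(0)$.

\medskip\noindent\textbf{(H-2)} There are a conductivity $a$ on $B$, symmetric
matrix fields $b^{(n)}$ and a constant $K$ such that, for $0<\eps<1/K$,
\[
a_\eps=a^{1/2}(I+b_\eps)a^{1/2},\qquad
\Big\|b_\eps-\sum_{1\le n<s}\eps^nb^{(n)}\Big\|_{L^\infty}\le K\eps^s,\qquad
\|b^{(n)}\|_{L^\infty}\le K^n .
\]

\noindent We speak of the \emph{analytic case} when $D_0$ is real analytic
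near $0$ and $b_\eps=\sum_{n\ge1}\eps^nb^{(n)}$, with
$\|b^{(n)}\|_{L^\infty}\le K^n$ for all $n$.

Our constants will not depend on $a$. The model of \cite{BP} is
$a_\eps=D_0(\eps\,\cdot)+D_1$ with $a=D_0(0)+D_1\ge c>0$. Under (H-1) it
satisfies (H-2), with $K$ depending only on $D_0$, $s$ and $c$. One may also
take for $a_\eps$ any fixed conductivity on a measurable subset of $B$, and
$D_0(\eps\,\cdot)$ on the rest of $B$. Then $K$ depends only on $D_0$ and $s$.

We shall use Hadamard's classical construction; see \cite[Book II]{Ha} and
\cite[Chapter 5]{Ga}.

\begin{lemma}[Hadamard]\label{lem:had}
Let $A$ be a conductivity that is analytic near $0$. There are functions
$\Gamma$, $G$, $V$, analytic near $(0,0)\in\R^d\times\R^d$, such that
$\Gamma(x,y)=A(y)^{-1}(x-y)\cdot(x-y)+\cO(|x-y|^3)$ and
\[
\cE=G\,\Gamma^{1-d/2}-\tfrac12V\log\Gamma
\qquad\text{satisfies}\qquad -\nabla_x\cdot A\nabla_x\cE=\delta_y .
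\]
The leading singularity of $\cE(\cdot,y)$ is the fundamental solution for the
constant matrix $A(y)$. Moreover $\nabla_x\cdot A\nabla_xV=0$, and $V=0$ if $d$
is odd.
\end{lemma}

We take $A=p$ under (H-1), and $A=D_0$ in the analytic case. For
$F\in L^2(B)^d$ we set
\[
\cW(\eps)F(x)=\int_B(\nabla_x\nabla_yV)(\eps x,\eps y)F(y)\,dy,\qquad
W=\nabla_x\nabla_yV(0,0)\in\R^{d\times d}.
\]
Let $A_\eps=D_0(\eps\,\cdot)$, and let $X=\nabla H^1(B)$, a closed subspace of
$L^2(B)^d$. The background enters the problem through two operators with values
in $X$. The first is $E_\eps g=(\nabla U_g)(\eps\,\cdot)$. The second is
$P_\eps F=\nabla w|_B$, where
\begin{equation}\label{eq:P}
\int_{\Omega/\eps}A_\eps\nabla w\cdot\nabla v=\int_BF\cdot\nabla v
\qquad\text{for all }v\in H^1(\Omega/\eps).
\end{equation}
It is self-adjoint on $L^2(B)^d$. We denote by $P_0$ the corresponding operator
for the constant matrix $A_0=D_0(0)$ in $\R^d$, with $w$ vanishing at infinity.
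We often use that the coefficients of an expansion in the functions
$\eps^n(\log\eps)^k$ are unique.

\begin{proposition}\label{prop:green}
Assume (H-1). There are an operator-valued function $P(\eps)$, holomorphic near
$0$, and bounded linear forms on $\cG$, written $g\mapsto\partial^jU(0)$, such
that
\begin{align}
P_\eps&=P(\eps)-\eps^d\log\eps\;\cW(\eps)+\cO(\eps^s),\label{eq:Pexp}\\
E_\eps g&=\sum_{1\le|j|<s+1}\frac{\eps^{|j|-1}}{j!}\,\partial^jU(0)\,\nabla y^j
+\cO(\eps^s\|g\|),\label{eq:Eexp}
\end{align}
in operator norm and in $L^2(B)^d$ respectively. For real $\eps$, the operators
$P(\eps)$ and $\cW(\eps)$ are self-adjoint with range in $X$. We have
$P(0)=P_0$, and the Taylor coefficients of $P(\eps)$ of order less than $d$
depend only on $p$. If $D_0$ is analytic near $0$, then \eqref{eq:Pexp} holds
without remainder and $E_\eps$ is holomorphic near $\eps=0$.
\end{proposition}

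Estimate \eqref{eq:Eexp} is a pointwise Schauder estimate of the kind
introduced by Calder\'on and Zygmund \cite{CZ}.

\begin{proof}
\emph{Step 1: analytic backgrounds.} A solution of $\nabla\cdot D_0\nabla v=0$
in a fixed ball around $0$ extends holomorphically to a fixed complex
neighborhood of $0$, where it is bounded by $C\|v\|_{H^1}$ \cite{MN}. This
proves the claim on $E_\eps$.

Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. For
small $y$, the function $R(\cdot,y)=N(\cdot,y)-\chi\cE(\cdot,y)$ is the $H^1$
solution of a Neumann problem whose source is supported in
$\operatorname{supp}\nabla\chi$ and is holomorphic in $y$. So
$y\mapsto R(\cdot,y)\in H^1(\Omega)$ is holomorphic. Since $R(\cdot,y)$ solves
the homogeneous equation near $0$, the extension property shows that $R$ is
analytic near $(0,0)$.

The Green function of \eqref{eq:P} is $N_\eps=\eps^{d-2}N(\eps x,\eps y)$. With
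$\Gamma_\eps=\eps^{-2}\Gamma(\eps x,\eps y)$, we have
\begin{align*}
N_\eps&=k_\eps+\eps^{d-2}(R-V\log\eps)(\eps x,\eps y),\\
k_\eps&=G(\eps x,\eps y)\Gamma_\eps^{1-d/2}
-\tfrac12\eps^{d-2}V(\eps x,\eps y)\log\Gamma_\eps .
\end{align*}
The function $\Gamma_\eps$ is holomorphic in $\eps$ near $0$, and
$\Gamma_0\ge c>0$ on $\partial B_2\times\overline B$. Hence $k_\eps$ is
holomorphic near $\eps=0$ with values in $C^2(\partial B_2\times\overline B)$.

On $\partial B_2$, the solution of \eqref{eq:P} is
$w=\int_B\nabla_yN_\eps\cdot F\,dy$, up to a constant. The terms in $R$ and
$V\log\eps$ contribute a solution of the homogeneous equation in all of $B_2$.
Subtracting it, we get
\[
P_\eps F=\nabla v_\eps+\eps^d\int_B(\nabla_x\nabla_yR)(\eps\,\cdot,\eps y)F(y)\,dy
-\eps^d\log\eps\;\cW(\eps)F ,
\]
where, with $F$ extended by zero,
\[
\nabla\cdot A_\eps\nabla v_\eps=\nabla\cdot F\ \text{ in }B_2,\qquad
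v_\eps=\int_B\nabla_yk_\eps\cdot F\,dy\ \text{ on }\partial B_2 .
\]
This Dirichlet problem is coercive for small complex $\eps$, and its
coefficients and data are holomorphic. So $F\mapsto\nabla v_\eps$ is
holomorphic in operator norm. It involves only $D_0$ near $0$. It equals $P_0$
at $\eps=0$, because $k_0$ is the fundamental solution for $A_0$, up to an
additive constant if $d=2$. This proves \eqref{eq:Pexp} without remainder. By
uniqueness, all the coefficients are self-adjoint with range in $X$, as
$P_\eps$ is.

\emph{Step 2: comparison with the Taylor polynomial.} Assume (H-1). For a small
$r_0$, define a conductivity $\tilde D$ by $\tilde D=p$ in $B_{r_0}$ and
$\tilde D=D_0$ elsewhere. Objects attached to $\tilde D$ carry a tilde, and
step 1 applies to them. Let $H=D_0-\tilde D$. Define $\Pi$ on $L^2(\Omega)^d$
by $\Pi F=\nabla w$, where $\int_\Omega D_0\nabla w\cdot\nabla v=\int_\Omega
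F\cdot\nabla v$ for all $v\in H^1(\Omega)$. Let
$J_\eps F=\eps^{-d/2}F(\cdot/\eps)$, an isometry from $L^2(B)^d$ into
$L^2(\Omega)^d$. Then $P_\eps=J_\eps^*\Pi J_\eps$. The weak formulations give
$\Pi=\tilde\Pi-\tilde\Pi H\Pi$. Combining this identity with its adjoint, we
find
\begin{equation}\label{eq:res}
P_\eps=\tilde P_\eps-J_\eps^*\tilde\Pi H\tilde\Pi J_\eps
+(H\tilde\Pi J_\eps)^*\,\Pi\,(H\tilde\Pi J_\eps).
\end{equation}

For $\nu\ge1$, let $r_\nu=2^{-\nu}r_0$, let $\chi_\nu$ be the indicator of
$B_{2r_\nu}\setminus B_{r_\nu}$, and set
\[
H_\nu=r_\nu^{-s}\chi_\nu H,\qquad \theta_\nu(\eps)=\chi_\nu\tilde\Pi J_\eps .
\]
Both families are bounded. We have
$\theta_\nu^*F=\eps^{d/2}(\nabla v)(\eps\,\cdot)$, where
$\nabla v=\tilde\Pi\chi_\nu F$. Since $\nabla\cdot p\nabla v=0$ in $B_{r_\nu}$,
interior estimates give
$|\partial^\alpha\nabla v|\le C_\alpha r_\nu^{-d/2-|\alpha|}\|F\|$ in
$B_{r_\nu/2}$. By Taylor's formula, the family $\theta_\nu$ is of type $d/2$ in
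the sense of lemma \ref{lem:sum} of the appendix. The $n$-th coefficient of
$\theta_\nu^*$ takes its values in the gradients of homogeneous polynomials of
degree $n+1$.

The family $\theta_\nu^*H_\nu\theta_\nu$ is then of type $d$, and lemma
\ref{lem:sum} gives
\[
J_\eps^*\tilde\Pi H\tilde\Pi J_\eps=\sum_\nu r_\nu^s\,\theta_\nu^*H_\nu\theta_\nu
=\eps^d\times(\text{polynomial in }\eps)+\cO(\eps^s).
\]
Choose $\sigma\le s$ with $\sigma-d/2\notin\mathbb Z$ and
$\sigma+\min(\sigma,d/2)\ge s$. The same lemma gives
\[
H\tilde\Pi J_\eps=\sum_\nu r_\nu^\sigma\,(r_\nu^{s-\sigma}H_\nu\theta_\nu)
=\eps^{d/2}\times(\text{polynomial in }\eps)+\cO(\eps^\sigma).
\]
Thus \eqref{eq:res} yields
$P_\eps-\tilde P_\eps=\sum_{d\le n<s}\eps^nK_n+\cO(\eps^s)$. By uniqueness, the
operators $K_n$ are self-adjoint with range in $X$. This proves all the claims
on $P_\eps$.

\emph{Step 3: the background field.} We have
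$\nabla U=\nabla\tilde U-\tilde\Pi H\nabla U$, and therefore
\begin{equation}\label{eq:resU}
\eps^{d/2}E_\eps g=\eps^{d/2}\tilde E_\eps g
-\sum_\nu r_\nu^s\,\theta_\nu^*H_\nu\nabla U .
\end{equation}
The norm of the left side is $\|\nabla U\|_{L^2(B_\eps)}$. Suppose that
$\|\nabla U\|_{L^2(B_r)}\le Cr^\beta\|g\|$ for $r\le r_0$, which is true for
$\beta=0$. Then lemma \ref{lem:sum} applies to \eqref{eq:resU} with $\mu=d/2$
and any $\sigma\in(0,s+\beta]$ such that $\sigma-d/2\notin\mathbb Z$. It gives
the same bound with $\min(\sigma,d/2)$ in place of $\beta$. After finitely many
steps we reach $\beta=d/2$. A last application, with $\sigma=s+d/2$, gives
\eqref{eq:Eexp}.
\end{proof}

We define $\partial^iN(0,\cdot)\in H^{1/2}(\partial\Omega)$, of zero mean, by
$\langle g,\partial^iN(0,\cdot)\rangle=\partial^iU_g(0)$. If $D_0$ is smooth
near $0$, these symbols are the usual derivatives. Let $M$ be the usual
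polarization tensor of $a$:
\begin{equation}\label{eq:M}
M\xi=\int_B(a-A_0)(\xi+\nabla\varphi_\xi),\qquad
\nabla\cdot a(\xi+\nabla\varphi_\xi)=0\ \text{ in }\R^d,
\end{equation}
where $a$ is extended by $A_0$ and $\varphi_\xi$ vanishes at infinity. Our main
result is the following.

\begin{theorem}\label{th:main}
Assume (H-1) and (H-2). There are constants $\eps_0$ and $C$, depending only on
$\Omega$, $D_0$, $s$ and $K$, such that for $0<\eps<\eps_0$ we have on
$\partial\Omega$
\begin{equation}\label{eq:main}
u^\eps=U-\sum_{i,j,l,k}\frac{\eps^{d-2+|i|+|j|+l}\,(\eps^d\log\eps)^k}{i!\,j!}\,
M_{ij}^{lk}\,\partial^jU(0)\,\partial^iN(0,\cdot)+r^\eps,
\end{equation}
with
\[
\|r^\eps\|_{H^{1/2}(\partial\Omega)}\le C\eps^{d+s}\|g\|_{H^{-1/2}(\partial\Omega)} .
\]
The sum is over the non-zero multi-indices $i,j$ and the integers $l,k\ge0$
such that $|i|+|j|-2+l+dk<s$. The tensors $M_{ij}^{lk}=M_{ji}^{lk}$, defined in
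\eqref{eq:tensors}, are independent of $\eps$ and $g$ and are bounded by $C$.
Moreover:
\begin{itemize}
\item[(a)] if $d$ is odd, then $M_{ij}^{lk}=0$ for $k\ge1$;
\item[(b)] if $l<d$, then $M_{ij}^{lk}$ depends only on $p$, $a$ and the
$b^{(n)}$;
\item[(c)] the $d\times d$ matrix $(M_{ij}^{0k})_{|i|=|j|=1}$ equals $M(WM)^k$.
\end{itemize}
\end{theorem}

In the setting of \cite{BP}, the theorem holds for every non-integer $s$.

\begin{remark}
The order of the remainder is optimal for every $s$. Take $D_0=1+|x_1|^s$,
$a_\eps=I$, and $g$ such that $\nabla U=e_2$. Formulas \eqref{eq:rep} and
\eqref{eq:S} below give
\[
\langle g,u^\eps-U\rangle=\eps^{d+s}\int_B|y_1|^s\,dy+\cO(\eps^{d+2s}).
\]
\end{remark}

\begin{remark}
Since the constants do not depend on $a$, the profile $a$ may be chosen anew
for each $\eps$. The theorem also passes to extreme contrasts. If the traces
$u^\eps|_{\partial\Omega}$ converge for each $\eps$ along a sequence of
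inclusions with a common $K$, then the tensors converge along a subsequence,
and the limit satisfies \eqref{eq:main} with the same constants.
\end{remark}

\subsection{Convergence of the expansion}

We now ask when the full series represents $u^\eps$.

\begin{theorem}\label{th:conv}
(i) In the analytic case, the series in \eqref{eq:main}, taken over all
indices, converges absolutely and \eqref{eq:main} holds with $r^\eps=0$. After
grouping terms,
\begin{equation}\label{eq:series}
\Lambda^\eps-\Lambda=\eps^d\sum_{n,k\ge0}\eps^n(\eps^d\log\eps)^k\Lambda_{nk}
\quad(0<\eps<\eps_0),\qquad \|\Lambda_{nk}\|\le C^{1+n+k},
\end{equation}
where $\eps_0$ and $C$ depend only on $\Omega$, $D_0$ and $K$.

(ii) Conversely, let $D_0\in C^\infty(\overline\Omega)$. Suppose that an
expansion \eqref{eq:series} holds, with common constants $\eps_0$ and $C$, for
all the inclusions
\begin{equation}\label{eq:weak}
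a_\eps=D_0(\eps\,\cdot)+\eps^mb,\qquad m=1,2,\dots,\quad b=b^T,\quad
\|b\|_{L^\infty(B)}\le1 .
\end{equation}
Then $D_0$ is analytic near $0$.
\end{theorem}

If $D_0$ is analytic near $0$, the inclusions \eqref{eq:weak} fall under (i)
with a common $K$. So the property in (ii) is equivalent to analyticity.

\section{The logarithmic terms}\label{sec:log}

In this section $d$ is even.

\subsection{Computation through the Helmholtz equation}\label{sec:helm}

Along a ray $x=y+t\theta$, the function $\cE(x,y)$ is a Laurent series in $t$
minus $V(x,y)\log t$. Two fundamental solutions differ by an analytic function
of $x$. Hence $V$ is determined by the operator, and it transforms as a scalar
under analytic changes of variables. It is symmetric, because $N$ is symmetric
and $N-\cE$ is analytic near $(0,0)$.

Let $D_0=\phi^2$ be scalar and analytic, and put $\psi=1/\phi$ and
$q=\Delta\phi/\phi$. The Liouville identity
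$-\nabla\cdot D_0\nabla u=\phi(-\Delta+q)(\phi u)$ and Hadamard's series for
$-\Delta+q$ \cite{Ha,Gu} give
\begin{equation}\label{eq:V}
V(x,y)=\frac{2\,\psi(x)\psi(y)}{(4\pi)^{d/2}}\sum_{l\ge0}
\frac{(-|x-y|^2/4)^l}{l!}\,V_{d/2-1+l}(x,y).
\end{equation}
The series converges in a complex neighborhood of $(0,0)$, where $|z|^2$ stands
for $z\cdot z$. Here $V_0=1$, and $V_j$ is the analytic solution of
$jV_j+(x-y)\cdot\nabla_xV_j=(\Delta_x-q(x))V_{j-1}$. In particular,
$V_1=-\int_0^1q(y+t(x-y))\,dt$.

For $d=2$ we obtain
\begin{equation}\label{eq:W2}
W=\frac1{2\pi}\Big(\nabla\psi\otimes\nabla\psi-\frac12q\psi^2I\Big)(0).
\end{equation}
This formula extends to smooth $D_0$ through its Taylor polynomial. It shows
that $W=0$ only if $\nabla D_0(0)=0$ and $\Delta D_0(0)=0$. In any even
dimension, $D_0=e^{2x_1}$ gives $q=1$, $V_j=(-1)^j/j!$, and
$W=c_d(e_1\otimes e_1-I/d)$ with $c_d\neq0$.

\begin{proposition}\label{prop:first}
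Let $D_0\in C^\infty(\overline\Omega)$ and $a_\eps=D_0(\eps\,\cdot)+D_1$.
Assume that $W\ne0$ and that $M$ is definite. Then for every $k\ge1$, the term
of order $\eps^{d(k+1)}(\log\eps)^k$ in \eqref{eq:main} is not zero for some
$g\in\cG\cap L^2(\partial\Omega)$. In particular, for some such $g$, the trace
of $u^\eps$ is not a polynomial in $\eps$ up to $\cO(\eps^{2d})$ in
$L^2(\partial\Omega)$.
\end{proposition}

\begin{proof}
Take $s>dk$. By (c), the coefficient of this term in $\langle g,u^\eps\rangle$
is $-M(WM)^k\nabla U(0)\cdot\nabla U(0)$. The matrix
$M(WM)^k=\pm|M|^{1/2}(|M|^{1/2}W|M|^{1/2})^k|M|^{1/2}$ is symmetric and not
zero. By lemma \ref{lem:runge}, $\nabla U_g(0)$ takes every value in $\R^d$.
Finally, $\cG\cap L^2(\partial\Omega)$ is dense in $\cG$.
\end{proof}

\begin{remark}
The tensor $M$ is definite when $D_0$ and $D_1\not\equiv0$ are scalar and $D_1$
has one sign \cite[Proposition 2.9]{BP}. So Theorems 2.2 and 2.6 of \cite{BP}
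do not hold as stated in any even dimension. In the plane they fail for all
such $D_1$ as soon as $\nabla D_0(0)\neq0$. The cause lies in
\cite[Proposition 2.1]{BP}. A function $R_1$ is defined there by prescribing
its gradient to be $D_0^{-2}\nabla D_0$ times the fundamental solution of the
Laplacian, but this field is in general not curl free. The leading term and the
case of constant $D_0$ are not affected.
\end{remark}

\subsection{Backgrounds without logarithms}

Let $D_0$ be Lipschitz on $\overline\Omega$, and assume that we are in the
analytic case. We say that an expansion has \emph{no logarithm} if
$\Lambda_{nk}=0$ for all $k\ge1$. We call an inclusion \emph{definite} if, for
one choice of sign and all small $\eps$, the matrix $\pm(a_\eps-A_\eps)$ is
non-negative a.e.\ in $B$ and positive definite on a set of positive measure.

\begin{theorem}\label{th:crit}
The following are equivalent:
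\begin{itemize}
\item[(i)] the expansion has no logarithm for one definite inclusion;
\item[(ii)] the expansion has no logarithm for every inclusion;
\item[(iii)] $\nabla_x\nabla_yV=0$ near $(0,0)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:class}
If $d=2$, these conditions hold if and only if $\det D_0$ is constant near $0$.
If $d=4$ and $D_0$ is scalar, they hold if and only if, near $0$, either
$\sqrt{D_0}$ is harmonic or
\[
D_0(x)=(\alpha|x|^2+\xi\cdot x+c)^{-2}\qquad
\text{with }\alpha,c\in\R,\ \xi\in\R^4 .
\]
\end{theorem}

\begin{remark}
The stronger condition $V=0$ is Hadamard's criterion for Huygens' principle.
For $d=4$ it gives the first family, in agreement with Mathisson's theorem
\cite{Gu}. In the second family, the metric $D_0\,dx^2$ has constant curvature
and $V$ is constant. This is the Riemannian form of the constant tail of scalar
waves in de Sitter space; see e.g.\ \cite{Chu}. For $d\ge6$, a list of the
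solutions of (iii) would include the Huygens potentials studied in \cite{CFV}.
For instance, $D_0=(1+x_1)^4$ gives Stellmacher's potential $q=2(1+x_1)^{-2}$,
for which $V_2=0$. This background produces logarithms in dimensions $2$ and
$4$, and in no other.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The expansion and its convergence}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(B)^d$. For a matrix
field $A$, let $[A]$ be the operator on $X$ defined by
$([A]e,e')=\int_BAe\cdot e'$. Let $X_0=\nabla H_0^1(B)$, and let $\pi$ be the
orthogonal projection of $X$ onto $X\ominus X_0$. From now on we restrict
$P_\eps$ to $X$, and we assume that $B_{2\eps}\subset\Omega$.

\begin{proof}[Proof of theorem \ref{th:main}]
\emph{Step 1: the exterior energy.} Define a self-adjoint operator $Z_\eps$ on
$X$ by
\[
(Z_\eps\nabla v,\nabla v)=\min\Big\{\int_{(\Omega/\eps)\setminus B}
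A_\eps\nabla w\cdot\nabla w\ :\ w=v\text{ on }\partial B\Big\}.
\]
The field $\pi\nabla v$ is the gradient of the harmonic extension of
$v|_{\partial B}$. Its norm is therefore equivalent to the norm of $v$ in
$H^{1/2}(\partial B)/\R$. The trace and extension theorems in $B_2\setminus B$
give
\begin{equation}\label{eq:Z}
c\|\pi e\|^2\le(Z_\eps e,e)\le C\|\pi e\|^2,\qquad Z_\eps=\pi Z_\eps\pi ,
\end{equation}
uniformly in $\eps$. Minimizing the energy of \eqref{eq:P} first outside $B$,
we see that
\[
P_\eps^{-1}=[A_\eps]+Z_\eps .
\]
Since $P_\eps\to P_0$, the operator $P_0$ is invertible on $X$, and
\eqref{eq:Z} also holds for $Z_0=P_0^{-1}-[A_0]$.

\emph{Step 2: an exact formula.} Set
\[
Q_\eps=[a_\eps-A_\eps],\qquad L_\eps=P_\eps^{-1}+Q_\eps=[a_\eps]+Z_\eps ,
\]
with $a_0=a$. The operator $L_\eps$ is positive and invertible. By the weak
formulations of $u^\eps$ and $U$, the field $e=(\nabla u^\eps)(\eps\,\cdot)$
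satisfies $e+P_\eps Q_\eps e=E_\eps g$. For $h\in\cG$ they also give
\[
\langle h,u^\eps-U\rangle=\int_\Omega D_0\nabla U_h\cdot\nabla(u^\eps-U)
=-\int_\Omega(D^\eps-D_0)\nabla u^\eps\cdot\nabla U_h .
\]
Therefore
\begin{equation}\label{eq:rep}
\langle h,u^\eps-U\rangle=-\eps^d\,(S_\eps E_\eps g,E_\eps h),
\end{equation}
where $S_\eps$ is the self-adjoint operator
\begin{equation}\label{eq:S}
S_\eps=Q_\eps(I+P_\eps Q_\eps)^{-1}=Q_\eps-Q_\eps L_\eps^{-1}Q_\eps
=P_\eps^{-1}-P_\eps^{-1}L_\eps^{-1}P_\eps^{-1}.
\end{equation}

The norm of $L_\eps^{-1}$ is not bounded uniformly in $a$. However, $U$ solves
the background equation, so $[A_\eps]E_\eps g$ is orthogonal to $X_0$. With
\eqref{eq:Z} this gives $P_\eps^{-1}E_\eps=\pi P_\eps^{-1}E_\eps$. In
\eqref{eq:rep} we may thus replace $S_\eps$ by $\cT(P_\eps,A_\eps,b_\eps)$,
where
\begin{align*}
\cT(P,A,b)&=P^{-1}-P^{-1}\pi\,L(P,A,b)^{-1}\pi P^{-1},\\
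L(P,A,b)&=[a^{1/2}(I+b)a^{1/2}]+\pi(P^{-1}-[A])\pi .
\end{align*}

\emph{Step 3: uniformity in $a$.} We claim that $\cT$ is holomorphic and
bounded on a ball around $(P_0,A_0,0)$ in the complexification of
$\mathcal L(X)\times L^\infty\times L^\infty$, with radius and bound
independent of $a$. Indeed,
\[
L(P,A,b)=L_0+[a^{1/2}ba^{1/2}]+\pi Y\pi,\qquad Y=P^{-1}-P_0^{-1}-[A-A_0],
\]
and $(L_0e,e)\ge\|a^{1/2}e\|^2+c\|\pi e\|^2$ by \eqref{eq:Z}. Hence
$\|a^{1/2}L_0^{-1/2}\|\le1$ and $\|\pi L_0^{-1/2}\|\le c^{-1/2}$, so that
\[
\|L_0^{-1/2}L(P,A,b)L_0^{-1/2}-I\|\le\|b\|_{L^\infty}+c^{-1}\|Y\| .
\]
The right side is at most $1/2$ on a ball that does not depend on $a$. On this
ball, the Neumann series shows that $\pi L(P,A,b)^{-1}\pi$ is holomorphic and
bounded by $2/c$. This proves the claim.

\emph{Step 4: the expansion.} By step 3 and Cauchy's estimates,
\[
T(\eps,\tau):=\cT\Big(P(\eps)-\tau\cW(\eps),\ p(\eps\,\cdot),\
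\sum_{1\le n<s}\eps^nb^{(n)}\Big)=\sum_{l,k\ge0}\eps^l\tau^k\,T^{lk},
\qquad\|T^{lk}\|\le C^{1+l+k},
\]
on a bidisc independent of $a$. The $T^{lk}$ are self-adjoint, because
$T(\eps,\tau)$ is self-adjoint for real arguments. We define
\begin{equation}\label{eq:tensors}
M_{ij}^{lk}=(T^{lk}\nabla y^j,\nabla y^i).
\end{equation}
By Cauchy's estimates again, $\cT$ is Lipschitz on a smaller ball, uniformly in
$a$. Thus (H-1), (H-2) and \eqref{eq:Pexp} give
\[
\cT(P_\eps,A_\eps,b_\eps)=T(\eps,\eps^d\log\eps)+\cO(\eps^s).
\]
We insert this and \eqref{eq:Eexp} in \eqref{eq:rep}. Since $s$ is not an
integer, the terms with $|i|+|j|-2+l+dk\ge s$ add up to
$\cO(\eps^{d+s})\|g\|\|h\|$. Taking the supremum over $h$ proves
\eqref{eq:main}. Properties (a) and (b) follow from lemma \ref{lem:had} and
proposition \ref{prop:green}.

\emph{Step 5: property (c).} Let $\iota:\R^d\to X$ be the inclusion of the
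constant fields, so that $\iota^*e=\int_Be$ and $\cW(0)=\iota W\iota^*$. The
field $e=\xi+\nabla\varphi_\xi$ in \eqref{eq:M} solves $e+P_0Q_0e=\iota\xi$.
Hence $M=\iota^*S_0\iota$.

Let $P=P_0-\tau\iota W\iota^*$, with $\tau$ real and small. For $e\in X_0$ we
have $P_0[A_0]e=e$ and $\iota^*[A_0]e=0$. Hence $P^{-1}e=[A_0]e$ on $X_0$. As
$P$ is self-adjoint, it follows that
\[
\pi(P^{-1}-[A_0])\pi=P^{-1}-[A_0],\qquad \pi P^{-1}\iota=P^{-1}\iota .
\]
We may therefore drop the projections in $\iota^*T(0,\tau)\iota$. The algebra
of \eqref{eq:S} then gives
\[
\iota^*T(0,\tau)\iota=\iota^*Q_0(I+PQ_0)^{-1}\iota
=\iota^*S_0(I-\tau\iota W\iota^*S_0)^{-1}\iota=\sum_{k\ge0}\tau^kM(WM)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{th:conv}]
(i) In step 4, we use $D_0$ in place of $p$ and the full series for $b_\eps$.
No remainder appears, so that
\[
\langle h,u^\eps-U\rangle=-\eps^d\big(T(\eps,\eps^d\log\eps)E_\eps g,E_\eps h\big).
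\]
The result follows from the bounds $\|T^{lk}\|\le C^{1+l+k}$ and
$|\partial^jU(0)|\le C^{|j|}j!\,\|g\|$.

(ii) Fix $g$ of norm one, and let $\Theta=\nabla U\otimes\nabla U$. Let
$\Theta_n$ be the homogeneous term of degree $n$ in the Taylor series of
$\Theta$ at $0$. For $b$ as in \eqref{eq:weak}, set
\[
\gamma(\eps)=\int_Bb(y):\Theta(\eps y)\,dy,\qquad\gamma_n=\int_Bb:\Theta_n .
\]
Here $Q_\eps=\eps^m[b]$, and $L_\eps^{-1}$ is uniformly bounded for small
$\eps$. Put $\tau=\eps^d\log\eps$. By \eqref{eq:series}, \eqref{eq:rep} and
\eqref{eq:S},
\[
-\sum_{n,k}\eps^n\tau^k\langle g,\Lambda_{nk}g\rangle
=\eps^m\gamma(\eps)+\cO(\eps^{2m}),
\]
uniformly in $m$ and $b$. By uniqueness, the terms with $n+dk<2m$ on the left
add up to $\eps^m\sum_{n<m}\gamma_n\eps^n$. In particular,
$|\gamma_{m-1}|\le C^{2m}$.

Let $\eps$ be so small that $2C\eps\le\eps^{3/4}$ and $2C|\tau|\le\eps^{3d/4}$.
Then the other terms add up to at most $4C\eps^{3m/2}$ in modulus. Hence
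\[
\Big|\gamma(\eps)-\sum_{n<m}\gamma_n\eps^n\Big|\le C'\eps^{m/2}
\]
for all $m$ and $b$. Taking the supremum over $b$, we find that
$\|\Theta_n\|_{L^1(B)}$ grows at most geometrically, and that
$\Theta(\eps\,\cdot)=\sum_n\eps^n\Theta_n$ in $L^1(B)$. The coefficients of a
polynomial of degree $n$ are bounded by $C_d^{n+1}$ times its $L^1(B)$ norm, as
one sees by expanding it in Legendre polynomials on a cube. So $\Theta$ is
analytic near $0$.

If $\nabla U(0)\ne0$, taking a square root shows that $\nabla U$ is analytic
near $0$. By lemma \ref{lem:runge}, every $U_g$ is a difference of two such
solutions. Hence every $U_g$ is analytic near $0$.

We now recover $D_0$ from the solutions, as in Bal and Uhlmann \cite{BU}. Let
$n_0=d+d(d+1)/2$. By lemma \ref{lem:runge}, there are $n_0-1$ solutions for
which the vectors $(\nabla U,\nabla^2U)$ are linearly independent near $0$. The
pair $(\beta,\hat D)=(\nabla\cdot D_0,D_0)/\tr D_0$ is the unique solution of
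the $n_0$ linear equations
\[
\beta\cdot\nabla U+\hat D:\nabla^2U=0\ \text{ for these }U,\qquad\tr\hat D=1 .
\]
It is thus analytic. So is
$\nabla\log\tr D_0=\hat D^{-1}(\beta-\nabla\cdot\hat D)$, and so is $D_0$.
\end{proof}

\subsection{The logarithmic terms}

\begin{proof}[Proof of theorem \ref{th:crit}]
If (iii) holds, then $\cW=0$ and (ii) follows. Clearly (ii) implies (i).

Assume (i). Since $I+P_0Q_0$ is invertible, the function
\[
-E_\eps^*Q_\eps\big(I+(P(\eps)-\tau\cW(\eps))Q_\eps\big)^{-1}E_\eps
\]
is analytic in $(\eps,\tau)$ near $(0,0)$. By \eqref{eq:rep} and uniqueness,
its Taylor coefficients are the $\Lambda_{nk}$. So it does not depend on
$\tau$. Fix a small $\eps>0$ and differentiate with respect to $\tau$ at
$\tau=\eps^d\log\eps$. This gives
\begin{equation}\label{eq:SWS}
E_\eps^*S_\eps\cW(\eps)S_\eps E_\eps=0 .
\end{equation}

Let $Y_\eps\subset X$ be the space of gradients of solutions of
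$\nabla\cdot A_\eps\nabla v=0$ in $B$. It contains the range of $\cW(\eps)$. We
claim that $E_\eps^*S_\eps$ is injective on $Y_\eps$.

Let $e\in Y_\eps$ satisfy $E_\eps^*S_\eps e=0$. The range of $E_\eps$ is dense
in $Y_\eps$ by lemma \ref{lem:runge}, so $(S_\eps e,e)=0$. If $Q_\eps\le0$,
then $S_\eps\le Q_\eps\le0$ by \eqref{eq:S}, and thus $(Q_\eps e,e)=0$. If
$Q_\eps\ge0$, write $e=(I+P_\eps Q_\eps)e'$. Then
\[
0=(S_\eps e,e)=(Q_\eps e',e')+(P_\eps Q_\eps e',Q_\eps e').
\]
Hence $Q_\eps e'=0$, $e=e'$, and again $(Q_\eps e,e)=0$. Since the inclusion is
definite, $e$ vanishes on a set of positive measure. It is analytic in $B$, so
$e=0$. This proves the claim.

The claim and \eqref{eq:SWS} give $\cW(\eps)S_\eps E_\eps=0$. Taking the
adjoint and using the claim again, we get $\cW(\eps)=0$ on $X$. This operator
also vanishes on $X^\perp$, being self-adjoint with range in $X$. Its kernel is
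therefore zero, which is (iii).
\end{proof}

\begin{proof}[Proof of theorem \ref{th:class}]
We extend all functions holomorphically, and call $\zeta\in\mathbb C^d$
\emph{null} if $\zeta\cdot\zeta=0$. Since $V$ is symmetric, (iii) means that
$V$ has the form $f(x)+f(y)$.

\emph{The case $d=2$.} Analytic isothermal coordinates transform $D_0$ into the
scalar conductivity $\sqrt{\det D_0}$. By section \ref{sec:helm}, we may thus
assume that $D_0$ is scalar. If it is constant, so is $V$. Conversely, assume
(iii). By \eqref{eq:V}, $2\pi V=\psi(x)\psi(y)$ when $x-y$ is null. Taking
$x=y$ gives $2\pi f=\psi^2/2$. Hence $(\psi(x)-\psi(y))^2=0$ when $x-y$ is
null. So $(\partial_1\pm i\partial_2)\psi=0$, and $\psi$ is constant.

\emph{The case $d=4$.} Let $\mathcal S$ be the space of polynomials
$\rho=\alpha|x|^2+\xi\cdot x+c$. A symmetric matrix whose quadratic form
vanishes on the null vectors is a multiple of $I$. So $\mathcal S$ consists
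exactly of the functions that are affine on null lines. A direct computation in
$\R^4$ gives
\begin{equation}\label{eq:inv}
\Delta(1/\rho)=2\kappa/\rho^3,\qquad\kappa=|\xi|^2-4\alpha c .
\end{equation}
By \eqref{eq:V},
\begin{equation}\label{eq:cone}
-8\pi^2V(x,y)=\psi(x)\psi(y)\int_0^1q(y+t(x-y))\,dt\qquad\text{when }x-y\text{ is null}.
\end{equation}

\emph{Sufficiency.} If $q=0$, then $V=0$. If $\psi\in\mathcal S$, then
$q=2\kappa/\psi^2$ by \eqref{eq:inv}. Since $\psi$ is affine on null lines, the
right side of \eqref{eq:cone} equals $2\kappa$. Thus $8\pi^2V(\cdot,y)+2\kappa$
solves the background equation and vanishes on the null cone with vertex $y$.
If it were not zero, its lowest Taylor term at $y$ would be a non-zero harmonic
polynomial divisible by $|x-y|^2$, which is impossible. So $V$ is constant.

\emph{Necessity.} Let $-8\pi^2V=f(x)+f(y)$. From \eqref{eq:cone} at $x=y$ and
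the equation for $V$, we get
\begin{equation}\label{eq:f}
2f=q\psi^2,\qquad\Delta(f\phi)=f\Delta\phi .
\end{equation}
We restrict all functions to a null line $x+t\zeta$ and denote derivatives in
$t$ by primes. Then \eqref{eq:cone} reads
\[
\int_{t_2}^{t_1}q\,dt=(t_1-t_2)\,\phi(t_1)\phi(t_2)\,\big(f(t_1)+f(t_2)\big).
\]
As a kernel in $(t_1,t_2)$, the left side has rank at most two. The right side
would have rank four if $1,t,f,tf$ were linearly independent. So $f$ is
constant or fractional linear in $t$. Next, applying
$\partial_{t_1}\partial_{t_2}$ to \eqref{eq:cone} at $t_1=t_2$ gives
$\psi'^2q+\psi\psi'q'+\frac16\psi^2q''=0$, where $q=2f/\psi^2$. These two facts
yield, for every null $\zeta$,
\begin{equation}\label{eq:null}
2f'f'''=3f''^2,\qquad\psi f''+2\psi'f'=2f\psi'' .
\end{equation}
If $f=0$, then $q=0$. If $f$ is a non-zero constant, then $\psi''=0$ and
$\psi\in\mathcal S$. It remains to exclude that $f$ is non-constant. In that
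case we work in a small real ball where $f\ne0$ and $\nabla f\ne0$.

We use the following observation twice. Suppose that a function $u$ and a
vector field $\beta$ satisfy $u''=2u'\,\beta\cdot\zeta$ for all null $\zeta$.
Equivalently, $\nabla^2u=\nabla u\otimes\beta+\beta\otimes\nabla u+\lambda I$.
Put $u_i=\partial_iu$ and $\Sigma_{ij}=\partial_j\beta_i-\beta_i\beta_j$. The
symmetry of the third derivatives of $u$ gives
\begin{equation}\label{eq:int}
u_i(\Sigma_{jk}-\Sigma_{kj})+u_j\Sigma_{ik}-u_k\Sigma_{ij}
=\eta_j\delta_{ik}-\eta_k\delta_{ij},
\end{equation}
with $\eta=\nabla\lambda-\lambda\beta$. Adding a multiple of $I$ to $\Sigma$
only changes $\eta$. We evaluate \eqref{eq:int} at a point, in orthonormal
coordinates in which $\nabla f$ is parallel to $e_1$. Below, $j\ne k$ belong to
$\{2,3,4\}$.

First take $u=f$. By \eqref{eq:null}, $f''=0$ for every null $\zeta$ orthogonal
to $\nabla f$. So the form $\nabla^2f$ is a multiple of the identity on
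$\nabla f^\perp$, and a smooth $\beta$ as above exists. We compute
\[
0=2f'f'''-3f''^2=4f'^2\,\Sigma\zeta\cdot\zeta .
\]
The null vectors with $f'\ne0$ are dense in the null cone. Hence $\Sigma$ is an
antisymmetric matrix $\omega$ plus a multiple of $I$. The index triples
$(1,j,k)$, $(j,j,k)$ and $(1,1,k)$ in \eqref{eq:int} give in turn
$\omega_{jk}=0$, $\eta_k=0$ and $\omega_{1k}=0$. Thus $\omega=0$ and
$\beta=-\nabla\log\rho$ for some $\rho>0$. The matrix
$\Sigma=-\nabla^2\rho/\rho$ is a multiple of $I$, so $\rho\in\mathcal S$.
Moreover $\rho f''+2\rho'f'=0$, so $\rho f\in\mathcal S$.

Now take $u=\psi/\rho$. The second equation of \eqref{eq:null} becomes
$u''=u'(f'/f-2\rho'/\rho)$. The observation applies with $\beta=-\nabla\log z$,
where $z=\rho|f|^{-1/2}$. Since $z''=\frac34zf'^2/f^2$, we have
$\Sigma=-\frac34f^{-2}\nabla f\otimes\nabla f$ up to a multiple of $I$. The
triples $(j,j,k)$ and $(1,1,k)$ give $\eta_k=0$ and then $u_k=0$. So $\nabla u$
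is parallel to $\nabla f$. Locally, therefore, $\phi=F(f)/\rho$ for a function
$F$ of one variable.

Let $\kappa(t)$ be the constant in \eqref{eq:inv} for
$\rho f-t\rho\in\mathcal S$. It is a polynomial in $t$ of degree at most two.
For every smooth $F$, we have
\[
\Delta\big(F(f)/\rho\big)=\rho^{-3}\,\frac{d^2(\kappa F)}{dt^2}(f).
\]
Indeed, this is \eqref{eq:inv} when $F(t)=1/(t-t_0)$, and the second order jets
of these functions at a given point span $\R^3$. We apply this formula to $F$
and to $tF$. The second equation of \eqref{eq:f} then says that $\kappa F$ is
constant. Hence $\Delta\phi=0$, so $q=0$ and $f=0$. This is a contradiction.
\end{proof}

\subsection{Appendix}

We prove here the two lemmas used above. Let $r_\nu=2^{-\nu}r_0$ and $\mu>0$. A
family $z_\nu(\eps)$ in a Banach space, bounded in $\nu\ge1$ and $\eps$, is
\emph{of type $\mu$} if there are elements $z_{\nu n}$, bounded in $\nu$ for
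each $n\ge0$, such that for every $m\ge0$
\[
\Big\|z_\nu(\eps)-\sum_{n<m}(\eps/r_\nu)^{\mu+n}z_{\nu n}\Big\|
\le C_m(\eps/r_\nu)^{\mu+m}\qquad\text{whenever }2\eps\le r_\nu .
\]

\begin{lemma}\label{lem:sum}
Let $z_\nu$ be of type $\mu$, and let $\sigma>0$ with
$\sigma-\mu\notin\mathbb Z$. Then
\[
\sum_\nu r_\nu^\sigma z_\nu(\eps)=\sum_{0\le n<\sigma-\mu}\eps^{\mu+n}
\sum_\nu r_\nu^{\sigma-\mu-n}z_{\nu n}+\cO(\eps^\sigma).
\]
\end{lemma}

\begin{proof}
Let $m\ge0$ be the least integer with $\mu+m>\sigma$. All the series converge,
and the error is at most
\[
C\sum_{r_\nu\ge2\eps}r_\nu^\sigma(\eps/r_\nu)^{\mu+m}
+C\sum_{r_\nu<2\eps}r_\nu^\sigma\Big(1+\sum_{n<m}(\eps/r_\nu)^{\mu+n}\Big).
\]
These geometric sums are $\cO(\eps^\sigma)$.
\end{proof}

The second lemma is the Runge property, which goes back to Lax \cite{Lax} and
Malgrange.

\begin{lemma}\label{lem:runge}
Let $D_0$ be Lipschitz on $\overline\Omega$, and let
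$\overline{B_\eps}\subset\Omega$. The fields $\nabla U_g$ are dense, in
$L^2(B_\eps)^d$, among the gradients of $H^1$ solutions of
$\nabla\cdot D_0\nabla v=0$ in $B_\eps$. If $D_0$ is also smooth near $0$, the
pairs $(\nabla U_g(0),\nabla^2U_g(0))$ fill the hyperplane
\[
\{(\xi,\Xi):\ \Xi=\Xi^T,\ (\nabla\cdot D_0)(0)\cdot\xi+D_0(0):\Xi=0\}.
\]
In particular, $\nabla U_g(0)$ takes every value in $\R^d$.
\end{lemma}

\begin{proof}
Let $F\in L^2(B_\eps)^d$ be orthogonal to all the $\nabla U_g$, and let
$\nabla w=\Pi F$. Then $\langle g,w\rangle=\int F\cdot\nabla U_g=0$ for all
$g\in\cG$. After subtracting a constant, $w$ has zero Cauchy data on
$\partial\Omega$, so its extension by zero is a solution across
$\partial\Omega$. For Lipschitz coefficients, a solution in a connected open
set that vanishes on an open subset is zero \cite{GL}. Hence $w=0$ outside
$B_\eps$, and $w\in H_0^1(B_\eps)$. For every solution $v$ in $B_\eps$, we then
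have $\int F\cdot\nabla v=\int_{B_\eps}D_0\nabla w\cdot\nabla v=0$. This proves
the density.

Let $v_0$ be a polynomial of degree at most two with
$\nabla\cdot A_0\nabla v_0=0$. The solution of $\nabla\cdot A_\eps\nabla v=0$
in $B$ with boundary value $v_0$ tends to $v_0$ in $C^2(B_{1/2})$ as
$\eps\to0$. For small $\eps$, the pairs $(\nabla v(0),\nabla^2v(0))$ of the
solutions in $B_\eps$ thus span a space of codimension at most one. By density
and interior estimates, so do those of the $U_g$. They lie in the stated
hyperplane because of the equation.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ADKL} H. Ammari, Y. Deng, H. Kang and H. Lee, Reconstruction of
inhomogeneous conductivities via the concept of generalized polarization
tensors, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014),
877--897.

\bibitem{AK03} H. Ammari and H. Kang, High-order terms in the asymptotic
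expansions of the steady-state voltage potentials in the presence of
conductivity inhomogeneities of small diameter, \emph{SIAM J. Math. Anal.} 34
(2003), 1152--1166.

\bibitem{AK04} H. Ammari and H. Kang, \emph{Reconstruction of Small
Inhomogeneities from Boundary Measurements}, Lecture Notes in Math. 1846,
Springer, 2004.

\bibitem{BP} G. Bal and O. Pinaud, Small volume expansions for elliptic
equations, arXiv preprint, May 2008. Our numbering and comments refer to this
version.

\bibitem{BU} G. Bal and G. Uhlmann, Reconstruction of coefficients in scalar
second-order elliptic equations from knowledge of their solutions,
\emph{Comm. Pure Appl. Math.} 66 (2013), 1629--1652.

\bibitem{BC} M. Bonnet and R. Cornaggia, Higher order topological derivatives
for three-dimensional anisotropic elasticity, \emph{ESAIM Math. Model. Numer.
Anal.} 51 (2017), 2069--2092.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Local properties of solutions of
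elliptic partial differential equations, \emph{Studia Math.} 20 (1961),
171--225.

\bibitem{CV} Y. Capdeboscq and M. S. Vogelius, A general representation formula
for boundary voltage perturbations caused by internal conductivity
inhomogeneities of low volume fraction, \emph{ESAIM Math. Model. Numer. Anal.}
37 (2003), 159--173.

\bibitem{CMV} D. J. Cedio-Fengya, S. Moskow and M. S. Vogelius, Identification
of conductivity imperfections of small diameter by boundary measurements.
Continuous dependence and computational reconstruction, \emph{Inverse Problems}
14 (1998), 553--595.

\bibitem{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov, Multidimensional
Baker--Akhiezer functions and Huygens' principle, \emph{Comm. Math. Phys.} 206
(1999), 533--566.

\bibitem{Chu} Y.-Z. Chu, A line source in Minkowski for the de Sitter spacetime
scalar Green's function: massless minimally coupled case, arXiv:1305.6933.

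\bibitem{DLM} M. Dalla Riva, M. Lanza de Cristoforis and P. Musolino,
\emph{Singularly Perturbed Boundary Value Problems: A Functional Analytic
Approach}, Springer, 2021.

\bibitem{FV} A. Friedman and M. Vogelius, Identification of small
inhomogeneities of extreme conductivity by boundary measurements: a theorem on
continuous dependence, \emph{Arch. Rational Mech. Anal.} 105 (1989), 299--326.

\bibitem{Ga} P. R. Garabedian, \emph{Partial Differential Equations}, Wiley,
1964.

\bibitem{GL} N. Garofalo and F.-H. Lin, Monotonicity properties of variational
integrals, $A_p$ weights and unique continuation, \emph{Indiana Univ. Math. J.}
35 (1986), 245--268.

\bibitem{Gu} P. G\"unther, \emph{Huygens' Principle and Hyperbolic Equations},
Academic Press, 1988.

\bibitem{Ha} J. Hadamard, \emph{Lectures on Cauchy's Problem in Linear Partial
Differential Equations}, Yale University Press, 1923.

\bibitem{Il} A. M. Il'in, \emph{Matching of Asymptotic Expansions of Solutions
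of Boundary Value Problems}, Amer. Math. Soc., 1992.

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract
differential equations, and its application to the study of the local behavior
of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956),
747--766.

\bibitem{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskij, \emph{Asymptotic
Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains},
Vol. I, Birkh\"auser, 2000.

\bibitem{MN} C. B. Morrey and L. Nirenberg, On the analyticity of the solutions
of linear elliptic systems of partial differential equations, \emph{Comm. Pure
Appl. Math.} 10 (1957), 271--290.

\bibitem{NV} H.-M. Nguyen and M. S. Vogelius, A representation formula for the
voltage perturbations caused by diametrically small conductivity
inhomogeneities. Proof of uniform validity, \emph{Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 26 (2009), 2283--2315.

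\end{thebibliography}
}

\end{document}
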